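\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\cald}{\mathscr{D}}
\newcommand{\calm}{\mathscr{M}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\dil}{\mathsf{d}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Existence of finite dimensional realizations]{Existence of finite dimensional realizations for stochastic partial differential equations with unbounded coefficients}
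\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"ork and Svensson characterized finite dimensional realizations by the rank of a Lie algebra, for equations whose coefficients are smooth vector fields on a Hilbert space. We prove this criterion for stochastic partial differential equations (SPDEs) in which both the drift and the volatilities may be unbounded, assuming nothing about the Lie brackets except their rank. It suffices that the deterministic drift equation has backward uniqueness or backward existence. This covers fully nonlinear parabolic equations with first order noise, and the Heath--Jarrow--Morton--Musiela equation with general volatility. Under backward uniqueness and constant rank, the solution lies on one deterministic invariant manifold at all positive times, although its starting point may lie on none. A linear example shows that the criterion is false when both backward properties are dropped. The main tool is a Frobenius theorem for semiflows.
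\end{abstract}
\keywords{Stochastic partial differential equation, finite dimensional realization, invariant manifold, Frobenius theorem, backward uniqueness, Whitney extension}
\subjclass[2020]{60H15, 58A30, 60H10, 91G30}

\maketitle

\section{Introduction}

An SPDE has a finite dimensional realization if its solution can be written as $Y=\phi(X)$ with a diffusion $X$ in $\bbr^n$. Whether this is possible is a basic question for term structure models (see \cite{BS,FT1,FT2,Ta}) and for nonlinear filtering (see \cite{Br}). The question has two parts. The first is to test a given submanifold for invariance. This was done by Filipovi\'c \cite{Fi} for semilinear equations, and by Bhaskaran and Tappe \cite{BT} for equations in continuously embedded Hilbert spaces, where the volatilities may be unbounded as well; see also \cite{AJT}. The second part is to decide, from the coefficients alone, whether a suitable submanifold exists. This is the subject of the present paper.

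To describe the results, consider the SPDE
\begin{align}\label{SPDE}
dY_t = L(Y_t)\,dt + \sum_{j} A^j(Y_t)\,dW_t^j, \qquad Y_0=y_0,
\end{align}
on an open subset $U$ of the space $E$ of smooth vectors of a scale of Hilbert spaces. For instance, $E$ may be the Schwartz space with the scale of Hermite Sobolev spaces. Suppose that there are $r$ Wiener processes and that the coefficients are smooth maps $U\to E$, which allows differential operators of any order. We set
\begin{align}\label{Strat}
V_0 := L-\frac12\sum_{j=1}^r DA^j\cdot A^j, \qquad V_j:=A^j, \quad j=1,\ldots,r.
\end{align}
Let $\Lie$ be the Lie algebra generated by these vector fields, and let $\cald(y):=\{Z(y):Z\in\Lie\}$. We call $\dim\cald(y)$ the \emph{Lie rank} at $y$. A point is \emph{regular} if the Lie rank is finite and constant near it.

We first recall what is known. If $E$ is itself a Hilbert space, then the classical Frobenius theorem puts an invariant submanifold through every regular point, and one obtains the criterion of Bj\"ork and Svensson \cite{BS}: generic starting points have realizations of dimension at most $n$ if and only if the Lie rank is at most $n$. For the Heath--Jarrow--Morton--Musiela (HJMM) equation, this requires a space of entire functions on which $d/dx$ is bounded. Filipovi\'c and Teichmann \cite{FT1} admitted unbounded generators. Their Frobenius theorem needs a frame of $\cald$ whose members generate flows, except for one which generates a semiflow. They constructed such frames for non-degenerate volatilities depending on finitely many linear functionals. For general volatilities, finite rank appears as a necessary condition in \cite[Sec. 3]{FT2}. De Vecchi \cite{DV} treats finite dimensional Lie algebras of differential operators under an additional hypothesis on characteristic flows. The Frobenius theorems of \cite{Te,Ey} also assume the existence of flows.

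Assumptions of this kind do not follow from the well-posedness of (\ref{SPDE}). Each bracket may lose further derivatives, and $\cald$ may contain directions, such as a backward heat operator, which cannot be integrated at all. In fact, for a simple parabolic equation there are regular points which lie on no invariant submanifold, and on no integral manifold with boundary (Proposition \ref{prop-corner}).

Our hypotheses concern only the coefficients themselves. Suppose that $V_1,\ldots,V_r$ generate local flows, and that $V_0$ generates a local semiflow. Let $y_0$ be a regular point of Lie rank $n$. We will prove the following:
\begin{itemize}
\item If $\dot y=V_0(y)$ has \emph{backward uniqueness}, then every solution starting in $y_0$ has a smooth realization of dimension $n$ (Theorem \ref{thm-main}). Moreover, as long as it stays in an open set of constant rank, the solution lies for all $t>0$ on a deterministic invariant manifold of dimension $n$ (Theorem \ref{thm-global}).

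\item If $\dot y=V_0(y)$ has \emph{backward existence}, then $y_0$ lies on a locally invariant submanifold of dimension $n$ (Theorem \ref{thm-main}).

\item No solution starting in $y_0$ stays in a set of box dimension less than $n$, however irregular this set is (Theorem \ref{thm-lower}).
\end{itemize}
Thus, under either backward property, and provided local solutions exist, the following assertions are equivalent (Corollary \ref{cor-criterion}):
\begin{enumerate}
\item[(i)] The Lie rank is at most $n$ on $U$.
\item[(ii)] For all $y_0$ in an open dense subset of $U$ there is a smooth realization of dimension at most $n$.
\end{enumerate}
Some backward property is needed. In Theorem \ref{thm-counter} we construct a linear SPDE with a finite dimensional nilpotent Lie algebra whose solution, started at a regular point, stays in no finite dimensional submanifold.

Parabolic equations have backward uniqueness, and the HJMM equation has backward existence. We thereby obtain the Bj\"ork--Svensson criterion for the HJMM equation on the usual forward curve space, without structural assumptions on the volatility (Theorem \ref{thm-semi}). For fully nonlinear parabolic SPDEs with first order noise, we show that realizations of bounded dimension exist for a dense set of starting points exactly when $\Lie$ is finite dimensional. Every solution is then a smooth function of one diffusion on the associated Lie group (Theorem \ref{thm-local}). This is a nonlinear and non-commutative counterpart of the manifolds generated by orbit maps in \cite[Sec. 6]{BT}. The existence result also has a version for merely continuous coefficients and infinite dimensional noise (Theorem \ref{thm-cont}).

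The proof under backward uniqueness uses no flows of brackets. Instead, we push each point forward along the semiflows until it meets a fixed transversal. The point of arrival is an $E$-valued first integral of the SPDE. Its level sets need not be manifolds, but nearby points on a level set have a common future within a time which is H\"older small in their distance. This suffices for Whitney's extension theorem, which supplies the manifold.

Section \ref{sec-SPDE} fixes the framework, and Section \ref{sec-Frob} contains the Frobenius theorem. The general existence result is proved in Section \ref{sec-main}. It is applied to semilinear equations in Section \ref{sec-semi} and to finite dimensional Lie algebras in Section \ref{sec-groups}. The two counterexamples are in Section \ref{sec-counter}. Appendix \ref{app} supplies the results on finite dimensional diffusions which we need.

\section{Stochastic partial differential equations in scales of Hilbert spaces}\label{sec-SPDE}

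This section contains definitions and basic tools. Let $E$ be a separable Fr\'echet space whose topology is generated by increasing Hilbertian seminorms $\|\cdot\|_k$, $k\in\bbn_0$. We denote by $H_k$ the completion of $E/\{\|\cdot\|_k=0\}$. For the Schwartz space, for $C^\infty(\bbt^d)$, and for $D(B^\infty)$ with a semigroup generator $B$, the pairs $(H_{k+1},H_k)$ are continuously embedded Hilbert spaces as in \cite{BT}. We fix an open set $U\subset E$.

A map is \emph{smooth} if all iterated directional derivatives exist and are jointly continuous; see \cite{Ha}. If $f$ is smooth and real-valued, then by continuity, for each $m$, every point has a neighborhood on which
\begin{align}\label{local-bound}
|D^mf(y)(v_1,\ldots,v_m)|\le C\|v_1\|_k\cdots\|v_m\|_k
\end{align}
for some $k$ and $C$. For vector fields, that is, smooth maps $Z,Z':U\to E$, we write $Zf:=Df\cdot Z$ and $[Z,Z']:=DZ'\cdot Z-DZ\cdot Z'$. A smooth function of finitely many variables is \emph{flat} on a set if it vanishes there with all its derivatives. We use two known theorems.

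\begin{theorem}[see \cite{Gl}]\label{thm-implicit}
Let $F$ be a smooth $\bbr^n$-valued map defined near $(0,y_0)\in\bbr^n\times E$ such that $\partial_xF(0,y_0)$ is invertible. Then there is a smooth map $\psi$ near $y_0$ with $\psi(y_0)=0$ and $F(\psi(y),y)=F(0,y_0)$.
\end{theorem}

\begin{theorem}[{\cite{W1}; for vector values see \cite[Satz 3.9]{Ja}}]\label{thm-Whitney}
Let $K\subset\bbr^n$ be compact, and let $\phi_\beta:K\to E$, $\beta\in\bbn_0^n$, be continuous. Suppose that
\begin{align*}
R_\beta^m(x,x'):=\phi_\beta(x')-\sum_{|\alpha|\le m}\phi_{\beta+\alpha}(x)\frac{(x'-x)^\alpha}{\alpha!}
\end{align*}
satisfies $\|R_\beta^m(x,x')\|_k=O(|x-x'|^{m+1})$ on $K\times K$ for all $\beta,m,k$. Then there is a smooth map $\phi:\bbr^n\to E$ with $\partial^\beta\phi=\phi_\beta$ on $K$ for all $\beta$.
\end{theorem}

For the moment, let $L,A^j:U\to E$ be continuous, and let $(A^j)_{j\in\bbn}:U\to\ell^2(H_k)$ be continuous for each $k$. A \emph{local solution} to (\ref{SPDE}) is a continuous adapted $U$-valued process $Y$, on some stochastic basis carrying independent Wiener processes $W^j$, which satisfies (\ref{SPDE}) in every $H_k$ up to a strictly positive stopping time, its \emph{lifetime}.

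\begin{definition}
An \emph{$m$-dimensional submanifold} is a set $\calm=\phi(O)$, where $O\subset\bbr^m$ is open and $\phi:O\to U$ is a smooth immersion and a homeomorphism onto its image. It is \emph{locally invariant} if for each $y_0\in\calm$ there is an $\calm$-valued local solution starting in $y_0$. A local solution $Y$ has a \emph{realization of dimension $m$} if, up to a strictly positive stopping time,
\begin{align*}
Y=\phi(X),\qquad dX_t=\ell(X_t)\,dt+\sum_ja^j(X_t)\,dW_t^j
\end{align*}
with such a map $\phi$ and continuous coefficients $\ell,a$ on $O$. The realization is \emph{smooth} if $\ell$ and $a$ are smooth.
\end{definition}

\begin{lemma}\label{lemma-Ito}
Let $f$ be a smooth real function on an open set $U'\subset U$, and let $Y$ be a local solution. On the time intervals during which $Y$ is in $U'$, we have
\begin{align*}
df(Y)=\Big(Df\cdot L+\frac12\sum_jD^2f(A^j,A^j)\Big)(Y)\,dt+\sum_j(Df\cdot A^j)(Y)\,dW^j.
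\end{align*}
\end{lemma}

\begin{proof}
We can cover $U'$ by countably many balls, each with respect to some $\|\cdot\|_k$, on which (\ref{local-bound}) holds for $m\le3$. On such a ball, $f$ extends by density to a function on a ball of $H_k$ with Lipschitz continuous second derivative. It\^o's formula in $H_k$ gives the identity from any rational time until the next exit from the ball. The interiors of these countably many intervals cover all positive times in question.
\end{proof}

In the setting of (\ref{Strat}), the drift in this formula is $V_0f+\frac12\sum_{j\geq1}V_jV_jf$.

\begin{lemma}\label{lemma-tight}
Let $Y$ be a continuous $E$-valued adapted process with $Y_0=y_0$. There are increasing compact sets $C_k\subset E$ such that almost surely each set $Y([0,t])$ is contained in some $C_k$. Furthermore, $Y$ stays in a single compact set up to a strictly positive stopping time.
\end{lemma}

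\begin{proof}
By tightness on $C([0,k];E)$ we can arrange that $\bbp(Y([0,k])\not\subset C_k)\le2^{-k}$. Let $B_k$ be the closed ball of radius $1/k$ around $y_0$ for a metric of $E$. The set $\{y_0\}\cup\bigcup_k(C_k\cap B_k)$ is compact, and its exit time is almost surely positive.
\end{proof}

\section{A Frobenius theorem for semiflows}\label{sec-Frob}

This section is deterministic. Its aim is to integrate a distribution which is generated, through brackets, by vector fields that can only be followed forward in time.

\begin{definition}
A vector field $V$ \emph{generates a local semiflow} if for each point of $U$ there are an open neighborhood $U'$, a number $\epsilon>0$ and a smooth map $\Phi:[0,\epsilon)\times U'\to U$ such that $\Phi_0=\Id$, $\partial_t\Phi_t=V\circ\Phi_t$, and $\Phi_{t+s}=\Phi_t\circ\Phi_s$ wherever both sides are defined. We consider two further properties:
\begin{enumerate}
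\item[(BU)] \emph{Backward uniqueness:} $U'$ and $\epsilon$ can be chosen such that each $\Phi_t$ is injective.
\item[(BE)] \emph{Backward existence:} $U'$ and $\epsilon$ can be chosen such that there is a smooth map $\Psi:[0,\epsilon)\times U'\to U$ with $\Psi_0=\Id$ and $\partial_t\Psi_t=-V\circ\Psi_t$.
\end{enumerate}
\end{definition}

No semigroup property is required of $\Psi$. A vector field with a local flow has both properties. Differentiating the semigroup identity at $s=0$ gives
\begin{align}\label{backward-eq}
\partial_t\Phi_t(y)=D\Phi_t(y)V(y).
\end{align}
In particular, under (BE) we have $\partial_t(\Phi_t\circ\Psi_t)=0$, and hence $\Phi_t\circ\Psi_t=\Id$ locally for small $t$.

Let $V_0,\ldots,V_r$ generate local semiflows $\Phi^0,\ldots,\Phi^r$, and define $\Lie$, $\cald$ and regular points as in the introduction. We say that (BU), or (BE), \emph{holds} if every $V_j$ has this property. An \emph{integral manifold} is a submanifold $\calm$ with $T_y\calm=\cald(y)$ for all $y\in\calm$. Near a regular point of rank zero all $V_j$ vanish, and we disregard this trivial case in the proofs.

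\begin{theorem}\label{thm-Frob}
Let $y_0$ be a regular point of Lie rank $n$.
\begin{enumerate}
\item Every neighborhood of $y_0$ contains an integral manifold.

\item If (BE) holds, then there is a smooth map $\phi$, defined near $(0,y_0)\in\bbr^n\times E$, such that $\phi(0,y)=y$ and each $\phi(\cdot,y)$ parametrizes an integral manifold.

\item If (BU) holds, then there are an open neighborhood $U_1$ of $y_0$ and smooth maps $\psi:U_1\to\bbr^n$ and $\Theta:U_1\to E$ with the following properties, in which the level sets of $\Theta$ are called \emph{plaques}:
\begin{enumerate}
\item The map $(\psi,\Theta)$ is injective. For $y\in U_1$, the derivative $D\Theta(y)$ vanishes on $\cald(y)$, and $D\psi(y):\cald(y)\to\bbr^n$ is bijective.

\item If $\Theta'$ is smooth on an open subset of $U_1$ and $D\Theta'$ vanishes on $\cald$, then $\Theta'$ is locally constant on each plaque.

\item Let $C$ be a compact subset of a plaque, and set $K:=\psi(C)$. There are an open set $O\supset K$ and a smooth map $\phi:O\to U_1$ with $\psi\circ\phi=\Id$ and $\phi(K)=C$ such that for all $Z\in\Lie$,
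\begin{align}\label{flat}
Z\circ\phi-D\phi\cdot v_Z \ \text{ is flat on $K$, where } v_Z:=(Z\psi)\circ\phi.
\end{align}
\end{enumerate}
\end{enumerate}
\end{theorem}

We call $(U_1,\psi,\Theta)$ a \emph{chart}. The proof rests on two lemmas. For a \emph{word} $w=(j_1,\ldots,j_N)$ with letters in $\{0,\ldots,r\}$ we put
\begin{align*}
\Phi_t^w:=\Phi^{j_N}_{t_N}\circ\cdots\circ\Phi^{j_1}_{t_1}.
\end{align*}
This is defined near $y_0$ for small $t\in\bbr_+^N$. Choose $Z_1,\ldots,Z_n\in\Lie$ and a continuous linear map $\pi:E\to\bbr^n$ such that the vectors $\pi Z_i(y_0)$ form a basis. After shrinking $U$, we may assume that the $Z_i$ form a frame of $\cald$ on $U$, and that $\pi$ is injective on each $\cald(y)$. The coefficients of a smooth section of $\cald$ in this frame are then smooth, so the smooth sections are closed under brackets. The first lemma is the classical argument of Hermann \cite{He}, arranged such that no inverse flow occurs.

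\begin{lemma}\label{lemma-transport}
For each word $w$, all $y$ near $y_0$ and all small $t\in\bbr_+^N$, the map $D\Phi^w_t(y)$ restricts to an isomorphism $\cald(y)\to\cald(\Phi_t^w(y))$, and we have $\partial_{t_i}\Phi^w_t(y)\in\cald(\Phi_t^w(y))$.
\end{lemma}

\begin{proof}
By the chain rule it suffices to prove the first claim for one semiflow $\Phi$ with generator $V$. Put $z_i(s):=D\Phi_{t-s}(\Phi_sy)Z_i(\Phi_sy)$ for $s\in[0,t]$. Differentiating (\ref{backward-eq}) in $y$, we find
\begin{align*}
z_i'(s)=D\Phi_{t-s}(\Phi_sy)[V,Z_i](\Phi_sy)=\sum_{l=1}^nc_{il}(s)z_l(s)
\end{align*}
with continuous scalar functions $c_{il}$. Hence the vectors $z_i(0)=D\Phi_t(y)Z_i(y)$ and $z_i(t)=Z_i(\Phi_ty)$ are related by an invertible matrix.
\end{proof}

The second lemma is a formal version of Krener's accessibility theorem \cite{Kr}. A comparable argument with generic ranks is used for Segre maps in \cite{BER}.

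\begin{lemma}\label{lemma-Krener}
Let $\Xi^j$, $j=0,\ldots,r$, be smooth maps defined near $(0,y_0)\in\bbr_+\times E$ with $\Xi_0^j=\Id$ and $\partial_t\Xi_t^j|_{t=0}=\pm V_j$. Then there are a word $w$, a set $I$ of $n$ positions in $w$, and a smooth $\bbr^n$-valued map $f$ near $y_0$ such that $\det\big(\partial_{t_i}f(\Xi^w_t(y_0))\big)_{i\in I}$ is not flat at $t=0$.
\end{lemma}

\begin{proof}
Given a word $w$ of length $N$ and a germ $f$ of a smooth real function at $y_0$, let $\widehat f$ be the Taylor series of $f(\Xi^w_t(y_0))$ at $t=0$. Consider the matrix $(\partial_i\widehat f\,)$, with $N$ columns and one row for each $f$, over the field $\mathbb K$ of fractions of $\bbr[[t_1,\ldots,t_N]]$. We must show that its rank is at least $n$ for some word.

Otherwise, take a word of maximal rank $\rho<n$, and append a letter $j$. All minors of order $\rho+1$ of the new matrix vanish. Setting $t_{N+1}=0$, we see that the column $(\widehat{V_jf})_f$ is a $\mathbb K$-linear combination of the $N$ old columns. Thus there is a derivation $\xi_j=\sum_ic_i\partial_i$ of $\mathbb K$, with $c_i\in\mathbb K$, such that $\widehat{V_jf}=\xi_j\widehat f$ for all $f$. Derivations of this form are closed under commutators. Hence $(\widehat{Zf})_f$ lies in the column space for every $Z\in\Lie$. Since $\det(\widehat{Z_i\pi^l})$ has a nonzero constant term, we get $\rho\ge n$, a contradiction.
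\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Frob}]
Whenever $w$ and $I$ are given, we identify $\bbr^n$ with the vectors in $\bbr^N$ supported on $I$.

(1) Apply Lemma \ref{lemma-Krener} to the semiflows. There are arbitrarily small $t^*\in(0,\infty)^N$ at which the determinant is nonzero. Set
\begin{align}\label{def-F}
F(x,y):=\Phi^w_{t^*+x}(y).
\end{align}
Then $F(\cdot,y_0)$ is an immersion near $0$, and by Lemma \ref{lemma-transport} it parametrizes an integral manifold.

(2) Apply Lemma \ref{lemma-Krener} to the maps $\Psi^j$. Write $\gamma(t):=\Psi^w_t(y_0)$ and $\widetilde\Phi_t:=\Phi^{j_1}_{t_1}\circ\cdots\circ\Phi^{j_N}_{t_N}$. Since $\widetilde\Phi_t(\gamma(t))=y_0$, Lemma \ref{lemma-transport} shows that
\begin{align*}
z_i(t):=(\partial_{t_i}\widetilde\Phi_t)(\gamma(t))=-D\widetilde\Phi_t(\gamma(t))\,\partial_i\gamma(t),\quad i\in I,
\end{align*}
belong to $\cald(y_0)$. Suppose that these vectors are linearly dependent for all small $t$. Then their Taylor series are linearly dependent over $\bbr[[t]]$. By Borel's lemma there are smooth functions $c_i$, not all flat at $0$, such that $\sum c_iz_i$ is flat at $0$. As $D\widetilde\Phi_0=\Id$, a lowest order Taylor term of $v:=\sum c_i\partial_i\gamma$ would also be a Taylor term of $-\sum c_iz_i$. Hence $v$ is flat at $0$, and so is $Df(\gamma)v=\sum c_i\partial_i(f\circ\gamma)$. This contradicts Lemma \ref{lemma-Krener}. So the $z_i(t^*)$ are independent for some small $t^*\in(0,\infty)^N$, and $\phi(x,y):=\widetilde\Phi_{t^*+x}(\Psi^w_{t^*}(y))$ has the required properties.

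(3) Let $w,I,f$ and $F$ be as in (1). We proceed in three steps.

\emph{Step 1: The first integral.} The matrix $\pi\partial_xF(0,y_0)$ is invertible. By Theorem \ref{thm-implicit} there is a smooth map $\psi$ on a neighborhood $U_0$ of $y_0$ such that $\pi\circ\Theta$ is constant, where
\begin{align*}
\Theta(y):=F(\psi(y),y).
\end{align*}
Each map $F(x,\cdot)$ is injective by (BU), and so $(\psi,\Theta)$ is injective. For $v\in\cald(y)$, the vector
\begin{align*}
D\Theta(y)v=\partial_xF\cdot D\psi(y)v+D_yF\cdot v
\end{align*}
lies in $\cald(\Theta(y))$ by Lemma \ref{lemma-transport}, and it is annihilated by $\pi$. Therefore it vanishes. If also $D\psi(y)v=0$, then $D_yF\cdot v=0$, and $v=0$ by the same lemma. This proves (a) on $U_0$.

From now on, $Z_1,\ldots,Z_n$ denotes the smooth frame of $\cald$ on $U_0$ determined by $Z_i\psi^l=\delta_{il}$. These fields commute, because their brackets are sections of $\cald$ which annihilate $\psi$.

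\emph{Step 2: Nearby points have a common future.} We claim that there are a neighborhood $U_1$ of $y_0$, a continuous seminorm $p$ and constants $\epsilon,\kappa,C_0>0$ such that $\Phi_t^w(U_1)\subset U_0$ for $t\in[0,\epsilon]^N$, and such that for all $y,y'\in U_1$ with $\Theta(y)=\Theta(y')$ there are $t,t'\in[0,\epsilon]^N$ with
\begin{align}\label{future}
\Phi^w_t(y)=\Phi^w_{t'}(y'),\qquad |t|+|t'|\le C_0\,p(y-y')^\kappa.
\end{align}
Put $G(t,y):=\psi(\Phi^w_t(y))$ and $\Delta(t,y):=\det(\partial_{t_i}G(t,y))_{i\in I}$. By Lemma \ref{lemma-transport},
\begin{align*}
\partial_{t_i}f(\Phi^w_t(y))=\sum_{l=1}^n(Z_lf)(\Phi^w_t(y))\,\partial_{t_i}G^l(t,y).
\end{align*}
Hence $\Delta(\cdot,y_0)$ is not flat at $0$, say $\partial_t^\beta\Delta(0,y_0)\ne0$ with $|\beta|=q$. Using (\ref{local-bound}), choose $\epsilon$, $p$ and a convex $U_1$ such that on $[0,\epsilon]^N\times U_1$ the $t$-derivatives of $G$ up to order $q+2$ are bounded, $|\partial_t^\beta\Delta(0,y)|$ is bounded away from zero, and
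\begin{align}\label{G-Lip}
|G(t,y)-G(t,y')|\le p(y-y').
\end{align}
The Taylor polynomial of degree $q$ of $s\mapsto\Delta(\delta s,y)$ has a coefficient of size at least $c\delta^q$, and the remainder is $O(\delta^{q+1})$ on $[1,2]^N$. All norms on the polynomials of degree at most $q$ are equivalent. So there are $c_1>0$ and $0<\delta_0\le\min(1,\epsilon/3)$ such that for all $y\in U_1$ and $\delta\le\delta_0$ we have $|\Delta(t',y)|\ge c_1\delta^q$ at some $t'\in[\delta,2\delta]^N$.

The derivative of $x\mapsto G(t'+x,y)$ at $0$ therefore has an inverse $J$ of norm $O(\delta^{-q})$. Since the second derivatives are bounded, $x\mapsto x-JG(t'+x,y)$ has Lipschitz constant at most $1/2$ on a ball of radius $c_2\delta^{q+1}$ with $c_2\le1$. By the contraction principle, the image of this ball under $G(t'+\cdot,y)$ contains the closed ball of radius $c_3\delta^{2q+1}$ around $G(t',y)$. The constants do not depend on $y$ or $\delta$.

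Shrink $U_1$ such that its $p$-diameter is at most $c_3\delta_0^{2q+1}$. Given $y,y'$, define $\delta$ by $c_3\delta^{2q+1}=p(y-y')$. By (\ref{G-Lip}) there is $t\in[0,3\delta]^N$ with $G(t,y)=G(t',y')$; for $\delta=0$ take $t=t'=0$. Since $\Theta$ is constant along the semiflows, the points $\Phi^w_t(y)$ and $\Phi^w_{t'}(y')$ have the same image under $(\psi,\Theta)$. This gives (\ref{future}) with $\kappa=1/(2q+1)$.

Following the trajectory from $y$, and then the trajectory from $y'$ in reverse, we obtain a piecewise smooth path $\gamma:[0,1]\to U_0$ from $y$ to $y'$ which is tangent to $\cald$. It shrinks to $y$ as $y'\to y$, and (b) follows.

\emph{Step 3: Whitney's conditions.} Let $C$ be a compact subset of a plaque. Then $\psi:C\to K$ is a homeomorphism. We define $\phi_\beta(\psi(y)):=(Z^\beta\Id)(y)$ for $y\in C$, where $Z^\beta=Z_1^{\beta_1}\cdots Z_n^{\beta_n}$. Let $y,y'\in C$ have coordinates $x,x'$, let $\gamma$ be the path from Step 2, and put $\eta:=\psi\circ\gamma$. Then $\dot\gamma=\sum_i\dot\eta_iZ_i(\gamma)$. The derivative of
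\begin{align*}
s\mapsto\sum_{|\alpha|\le m}(Z^{\beta+\alpha}\Id)(\gamma(s))\frac{(x'-\eta(s))^\alpha}{\alpha!}
\end{align*}
telescopes, and as in Whitney's work \cite{W2} we obtain
\begin{align*}
R^m_\beta(x,x')=\sum_{|\alpha|=m}\sum_{i=1}^n\int_0^1(Z^{\beta+\alpha+e_i}\Id)(\gamma(s))\frac{(x'-\eta(s))^\alpha}{\alpha!}\dot\eta_i(s)\,ds.
\end{align*}
All these paths lie in the compact set $\Phi^w([0,\epsilon]^N\times C)$, and the length of $\eta$ is $O(p(y-y')^\kappa)$. Consequently, for all $\beta,m,k$,
\begin{align}\label{remainder}
\|R_\beta^m(x,x')\|_k=O\big(p(y-y')^{\kappa(m+1)}\big).
\end{align}
Taking $\beta=0$ and $\kappa(m+1)\ge2$, we get
\begin{align*}
p(y-y')\le C_1|x-x'|+C_1\,p(y-y')^2.
\end{align*}
As $(\psi|_C)^{-1}$ is uniformly continuous, the last term can be absorbed when $|x-x'|$ is small. Hence $p(y-y')=O(|x-x'|)$. Given $m$, choose $m'\ge m$ with $\kappa(m'+1)\ge m+1$. Both $R_\beta^{m'}$, by (\ref{remainder}), and $R_\beta^m-R_\beta^{m'}$ are $O(|x-x'|^{m+1})$. So Theorem \ref{thm-Whitney} provides a smooth map $\phi$ with $\partial^\beta\phi=\phi_\beta$ on $K$.

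For every smooth map $g$ on $U_1$ we have $\partial^\beta(g\circ\phi)=(Z^\beta g)\circ\phi$ on $K$, since the higher order chain rule gives the same expression for both sides. For $g=\psi$ this says that $\psi\circ\phi-\Id$ is flat on $K$. Thus $\psi\circ\phi$ is a diffeomorphism between neighborhoods of the compact set $K$. Replacing $\phi$ by $\phi\circ(\psi\circ\phi)^{-1}$, we achieve $\psi\circ\phi=\Id$ without changing the derivatives on $K$. For $g=Z_i$ we see that $Z_i\circ\phi-\partial_i\phi$ is flat on $K$. Since $Z=\sum_i(Z\psi^i)Z_i$, we arrive at (\ref{flat}).
\end{proof}

\section{The general existence result}\label{sec-main}

We now return to the SPDE (\ref{SPDE}). We state the main results and their consequences first, and give the proofs of the three main theorems afterwards. Except in Theorem \ref{thm-cont}, there are $r$ Wiener processes, the coefficients are smooth, and the vector fields (\ref{Strat}) are assumed to generate local semiflows.

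Every integral manifold $\phi(O)$ is locally invariant. Indeed, $V_j\circ\phi=D\phi\cdot v_j$ with smooth vector fields $v_j$ on $O$. If $X$ solves
\begin{align}\label{SDE}
dX_t=v_0(X_t)\,dt+\sum_{j=1}^rv_j(X_t)\circ dW_t^j,
\end{align}
then by It\^o's formula $\phi(X)$ is a local solution, which has a smooth realization.

\begin{theorem}\label{thm-main}
Let $y_0$ be a regular point of Lie rank $n$.
\begin{enumerate}
\item If (BU) holds, then every local solution starting in $y_0$ has a smooth realization of dimension $n$, on a submanifold $\calm$ with $T_{y_0}\calm=\cald(y_0)$.
\item If (BE) holds, then $y_0$ lies on an integral manifold. In particular, there is a local solution starting in $y_0$ with a smooth realization of dimension $n$.
\end{enumerate}
\end{theorem}

The submanifold in (1) need not be invariant as a whole. However, the solution enters an invariant manifold at once and does not leave it again.

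\begin{theorem}\label{thm-global}
Suppose that (BU) holds and that the Lie rank equals $n$ on $U$. For each $y_0\in U$ there is a second countable, injectively immersed $n$-dimensional manifold $\calm_{y_0}\subset U$, which is a union of integral manifolds and hence locally invariant, such that every local solution with $Y_0=y_0$ and lifetime $\tau$ satisfies
\begin{align*}
\bbp\big(Y_t\in\calm_{y_0}\text{ for all }t\in(0,\tau)\big)=1.
\end{align*}
\end{theorem}

The converse needs neither semiflows nor a regular starting point.

\begin{theorem}\label{thm-lower}
Let $Y$ be a local solution starting in $y_0\in U$, and let $\pi:E\to\bbr^n$ be continuous and linear with $\pi\cald(y_0)=\bbr^n$. Then every bounded set $\Sigma\subset\bbr^n$ which contains $\pi Y$ up to a strictly positive stopping time has box dimension $n$.
\end{theorem}

Lipschitz maps do not increase box dimension. Hence the dimension of any realization is at least the Lie rank at $y_0$. If $\|\cdot\|_0$ is a norm, then $\pi$ can be chosen continuous on $H_0$, and the same bound holds for the box dimension of any subset of $H_0$ which carries the solution. This applies, for example, to the $C^2$-submanifolds of \cite{BT}.

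\begin{corollary}[Lie rank criterion]\label{cor-criterion}
For $n\in\bbn$ the following assertions are equivalent:
\begin{enumerate}
\item[(i)] The Lie rank is at most $n$ on $U$.
\item[(ii)] The locally invariant submanifolds of dimension at most $n$ have dense union in $U$.
\item[(iii)] For all $y_0$ in a dense subset of $U$, some local solution starting in $y_0$ has a realization of dimension at most $n$.
\end{enumerate}
Suppose that (BE) holds, or that (BU) holds and local solutions exist for all starting points. Then these assertions are also equivalent to:
\begin{enumerate}
\item[(iv)] For all $y_0$ in an open dense subset of $U$, some local solution starting in $y_0$ has a smooth realization of dimension at most $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The Lie rank is lower semicontinuous. By Theorem \ref{thm-lower}, each of (ii)--(iv) therefore implies (i). Under (i), a point of maximal rank within any open set is regular, so the regular points form an open dense set. Now Theorem \ref{thm-Frob}(1) gives (ii) and (iii), and Theorem \ref{thm-main} gives (iv).
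\end{proof}

The construction depends only on $\cald$, and so it applies to non-smooth equations as well. For a regular point $y$ and $v,w\in\cald(y)$, let $[v,w]_\cald\in E/\cald(y)$ be the class of $DZ(y)v$, where $Z$ is a smooth local section of $\cald$ with $Z(y)=w$. Expanding $Z$ in a frame shows that this is a well-defined bilinear map. On an integral manifold $\phi(O)$ it is represented by $D^2\phi(D\phi^{-1}v,D\phi^{-1}w)$, so that it agrees with the bracket $[\cdot,\cdot]_\calm$ of Bhaskaran and Tappe \cite[Sec. 4]{BT}.

\begin{theorem}\label{thm-cont}
Let $\cald$ be generated by any finite family of vector fields with local semiflows, and let $y_0$ be a regular point of rank $n$. Let $L$ and $(A^j)_{j\in\bbn}$ be continuous as in Section \ref{sec-SPDE}, and suppose that for all $y$ near $y_0$
\begin{align}\label{tangency}
A^j(y)\in\cald(y),\quad j\in\bbn,\qquad L(y)\equiv\frac12\sum_{j=1}^\infty[A^j(y),A^j(y)]_\cald\mod\cald(y).
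\end{align}
If the family satisfies (BU), then every local solution starting in $y_0$ has a realization of dimension $n$. If it satisfies (BE), then $y_0$ lies on a locally invariant submanifold of dimension $n$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-cont}]
Condition (\ref{tangency}) also holds in the setting of Theorem \ref{thm-main}. Assume (BU), and take a chart $(U_1,\psi,\Theta)$ around $y_0$. Differentiating $D\Theta\cdot Z=0$ for sections $Z$ of $\cald$ gives $D^2\Theta(v,v)=-D\Theta\cdot[v,v]_\cald$ for $v\in\cald$. Hence
\begin{align*}
D\Theta\cdot A^j=0,\qquad D\Theta\cdot L+\frac12\sum_jD^2\Theta(A^j,A^j)=0.
\end{align*}
Apply Lemma \ref{lemma-Ito} to $\zeta\circ\Theta$ for countably many functionals $\zeta$ which separate the points of $E$. It follows that $\Theta(Y)$ is constant on every time interval which $Y$ spends in $U_1$. By Lemma \ref{lemma-tight}, the process $Y$ stays in a compact subset $C$ of a plaque up to a strictly positive stopping time. Let $\phi$ be as in Theorem \ref{thm-Frob}(3c). Then $Y=\phi(X)$ with $X:=\psi(Y)$, and by Lemma \ref{lemma-Ito} the process $X$ solves the SDE with coefficients
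\begin{align*}
\ell=\Big(D\psi\cdot L+\frac12\sum_jD^2\psi(A^j,A^j)\Big)\circ\phi,\qquad a^j=(D\psi\cdot A^j)\circ\phi.
\end{align*}
These are continuous, and smooth in the setting of Theorem \ref{thm-main}. The claim about the tangent space follows from (\ref{flat}).

Assume (BE). Theorem \ref{thm-Frob}(2) gives an integral manifold $\phi(O)$ through $y_0$. By (\ref{tangency}) there are continuous $\ell,a$ with $A^j\circ\phi=D\phi\cdot a^j$ and $L\circ\phi=D\phi\cdot\ell+\frac12\sum_jD^2\phi(a^j,a^j)$. As in \cite[Sec. 4]{BT}, the SDE with these coefficients has a local weak solution $X$ for every starting point, and $\phi(X)$ solves (\ref{SPDE}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
Cover $U$ by countably many charts. For a plaque $P$, let $P^\circ$ be the set of points of $P$ which lie on some integral manifold. On an integral manifold, $\Theta$ is locally constant and $\psi$ is a local diffeomorphism. Since $(\psi,\Theta)$ is injective, two integral manifolds agree near any common point, and $P^\circ$ is empty or an integral manifold parametrized by $(\psi|_{P^\circ})^{-1}$.

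By Theorem \ref{thm-Frob}(3b) and separability, each plaque meets only countably many plaques. So the family $\mathscr P$ of plaques which are joined to $y_0$ by a finite chain of intersecting plaques is countable. We define $\calm_{y_0}:=\bigcup_{P\in\mathscr P}P^\circ$.

By the previous proof, $Y$ stays in one plaque as long as it stays in the domain of a chart. Therefore, almost surely, each $t\in(0,\tau)$ has a neighborhood on which $Y$ stays in some $P\in\mathscr P$. Intersecting the sets from Lemma \ref{lemma-tight} with $P$ and with closed sets exhausting the chart domain, we obtain a countable family of compact subsets of $P$, one of which contains $Y$ near $t$. It thus suffices to fix a compact set $C_0\subset P$ and a rational time $s$, and to show that on $\{Y_s\in C_0\}$ we have $Y_t\in P^\circ$ for all $t>s$ before $\tau$ and before the next exit from $C_0$.

Choose $m\geq2$ such that the brackets of weight at most $m$, in the sense of Appendix \ref{app}, span $\cald$ on $C_0$. Let $w$ be the word from Proposition \ref{prop-interior}. For small $\epsilon$, the set $C:=\Phi^w([0,\epsilon]^N\times C_0)$ is a compact subset of $P$. Take $K=\psi(C)$ and $\phi$ from Theorem \ref{thm-Frob}(3c), and let $v_j$ be compactly supported vector fields on $\bbr^n$ which agree with $v_{V_j}$ near $K$.

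By (\ref{flat}), the difference $(ZZ'\psi)\circ\phi-Dv_{Z'}\cdot v_Z$ is flat on $K$ for $Z,Z'\in\Lie$. Hence $v_{[Z,Z']}-[v_Z,v_{Z'}]$ is flat on $K$, and the brackets of the $v_j$ of weight at most $m$ span $\bbr^n$ on $K_0:=\psi(C_0)$. The same relation and Lemma \ref{lemma-Ito} show that $\psi(Y)$ solves (\ref{SDE}) while $Y$ is in $C_0$. Finally, $\psi$ maps the trajectories of $V_j$ in $C$ to trajectories of $v_j$, so that $K$ is the set defined in Proposition \ref{prop-interior}. This proposition yields $\psi(Y_t)\in\inn K$ at all times in question. By (\ref{flat}), the set $\phi(\inn K)$ is an integral manifold, and therefore $Y_t\in P^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
We use the notation of Appendix \ref{app} with $f=\pi$. Choose $n$ iterated brackets of the $V_j$ whose values at $y_0$ are mapped by $\pi$ to a basis, and let $q$ be the sum of their weights. Fix $m\ge\max(q,2)$, and let $z_1,\ldots,z_n\in\nil$ be the corresponding brackets of the $e_j$. Then the vectors $Dh(0)z_i$ form a basis of $\bbr^n$. So, on a small convex neighborhood of $0$, the restriction of $h$ to any affine subspace parallel to $\operatorname{span}\{z_i\}$ is injective, with Jacobian bounded away from zero.

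Take a cube $Q\subset\nil$ with $\nu(Q)>1/2$, and put
\begin{align*}
Q_\delta:=\{\xi\in Q:\operatorname{dist}(h(\dil_\delta\xi),\Sigma)<\delta^m\}.
\end{align*}
By (\ref{Taylor-stoch}) we have $\nu(Q_\delta)\ge1/2$ for small $\delta$. As $\nu$ is absolutely continuous, the Lebesgue measure of $Q_\delta$ is bounded away from zero. By Fubini's theorem, so is the $n$-dimensional measure of a suitable slice of $Q_\delta$ parallel to $\operatorname{span}\{z_i\}$. The dilation $\dil_\delta$ multiplies this measure by $\delta^q$. Applying $h$, we conclude that the $\delta^m$-neighborhood of $\Sigma$ has volume at least $c\delta^q$ for all small $\delta$. Thus the lower box dimension of $\Sigma$ is at least $n-q/m$. Now let $m\to\infty$.
\end{proof}

\section{Semilinear equations and term structure models}\label{sec-semi}

Here we verify the hypotheses of Section \ref{sec-main} for the equation
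\begin{align}\label{SPDE-semi}
dY_t=(BY_t+\alpha(Y_t))\,dt+\sum_{j=1}^r\sigma^j(Y_t)\,dW_t^j,
\end{align}
where $B$ generates a $C_0$-semigroup on a separable Hilbert space $H$. Let $H_k:=D(B^k)$ with the graph norm, and $E:=D(B^\infty)$. We assume that each coefficient $f\in\{\alpha,\sigma^1,\ldots,\sigma^r\}$ is \emph{tame} in the following sense. For every $k$ it is a smooth map $H_k\to H_k$ which is Lipschitz on bounded sets, and $\|f(y)\|_{k+1}\le C(1+\|y\|_{k+1})$ holds on each $\|\cdot\|_k$-bounded subset of $H_{k+1}$.

By induction on $k$, localization and Gronwall's inequality, a solution to $\dot y=\sigma^j(y)$ or a mild solution to (\ref{SPDE-semi}) which starts in $E$ is continuous in every $H_k$ for as long as it exists in $H$; see \cite{DPZ} for the estimate of the stochastic convolution. Thus the $\sigma^j$ generate local flows on $E$. Since a mild solution in $H_{k+1}$ is a strong solution in $H_k$, the mild solution is the unique local solution in the sense of Section \ref{sec-SPDE}.

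\begin{lemma}\label{lemma-semiflow}
If $f:H\to H$ restricts to a smooth map $H_k\to H_k$ for every $k$, then $B+f$ generates a local semiflow on $E$.
\end{lemma}

\begin{proof}
Mild solutions exist on a common interval $[0,T]$ for all starting points in an $H$-neighborhood of a given point. Suppose that such a solution $y$ starts in $E$ and is continuous in $H_k$. By \cite[Thm. 6.1.5]{Pa}, a mild solution with a $C^1$-nonlinearity which starts in the domain of the generator is a classical solution of class $C^1$. Applying this in $H_k$, we see that $By=\dot y-f(y)$ is continuous in $H_k$. So $y$ is continuous in $H_{k+1}$, and by induction in $E$. The implicit function theorem in $C([0,T];H_k)$ gives smooth dependence on the starting point for every $k$. Joint smoothness follows from the differential equation.
\end{proof}

We say that $B$ has a \emph{group extension} if there are a generator $\widehat B$ of a $C_0$-group on a Hilbert space $\widehat H$ and linear maps $P:\widehat H\to H$, $R:H\to\widehat H$, bounded between $D(\widehat B^k)$ and $D(B^k)$ for all $k$, such that $PR=\Id$ and $P\widehat B=BP$.

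This holds for the HJMM equation, where $B=d/dx$ acts on the space of forward curves with norm $\|h\|^2=|h(0)|^2+\int_0^\infty|h'(x)|^2e^{\beta x}dx$, $\beta>0$. Take for $\widehat H$ the analogous space on the whole line with the translation group, for $P$ the restriction, and for $R$ Seeley's extension operator \cite{Se}, cut off to the left of $-1$. This operator is bounded on Sobolev spaces of all orders.

We will also use the theorem of Lions and Malgrange \cite{LM} in the following form. Let $\dot v=B(t)v+g$ on $[0,T]$, where $-B(t)$ is given by a symmetric form which is of class $C^1$ in $t$ and coercive up to a constant, and where $\|g\|$ is bounded by a multiple of the form norm of $v$. If $v(T)=0$, then $v=0$.

\begin{theorem}\label{thm-semi}
Suppose that $B$ is self-adjoint or has a group extension. For an open set $U\subset E$ the following assertions are equivalent:
\begin{enumerate}
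\item[(i)] The Lie rank is at most $n$ on $U$.
\item[(ii)] For all starting points in an open dense subset of $U$, the mild solution to (\ref{SPDE-semi}) has a smooth realization of dimension at most $n$.
\end{enumerate}
At each regular point, the minimal dimension of a realization equals the Lie rank. If $B$ has a group extension, in particular for the HJMM equation, then each regular point lies on a locally invariant submanifold of this dimension.
\end{theorem}

\begin{proof}
We have $V_0=B+f$ with $f=\alpha-\frac12\sum_jD\sigma^j\cdot\sigma^j$, so Lemma \ref{lemma-semiflow} applies. The difference $v$ of two trajectories satisfies $\|\dot v-Bv\|\le C\|v\|$. For self-adjoint $B$, the theorem of Lions and Malgrange gives (BU). If $B$ has a group extension, then $-\widehat B-RfP$ generates a local semiflow $\widehat\Psi$ by Lemma \ref{lemma-semiflow}. The maps $\Psi_t:=P\circ\widehat\Psi_t\circ R$ satisfy $\Psi_0=\Id$ and $\partial_t\Psi_t=-V_0\circ\Psi_t$, which is (BE). Now apply Theorems \ref{thm-main} and \ref{thm-lower} and Corollary \ref{cor-criterion}.
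\end{proof}

\section{Realizations generated by Lie groups}\label{sec-groups}

When $\Lie$ itself is finite dimensional, the starting point need not be regular, and the state process does not depend on it. Let $G$ be a Lie group whose algebra of left invariant vector fields is isomorphic to $\Lie$. Let $\widetilde V_j$ correspond to $V_j$, and let $g$ be the solution to $dg=\widetilde V_0(g)\,dt+\sum_{j\geq1}\widetilde V_j(g)\circ dW^j$ starting at the identity.

\begin{theorem}\label{thm-group}
Suppose that $\dim\Lie<\infty$ and that the $V_j$ generate local semiflows, and let $y_0\in U$. If (BU) holds, then every local solution starting in $y_0$ has the form $Y=\phi(g)$ up to a strictly positive stopping time, where $\phi$ is a smooth map from a neighborhood of the identity into $E$. If (BE) holds, then a local solution of this form exists.
\end{theorem}

\begin{proof}
Using a chart of $G$, consider the vector fields $(\widetilde V_j,V_j)$ on $G\times U$. They inherit the semiflows and the backward property. At every point, the values of their Lie algebra project isomorphically onto the tangent space of $G$. So every point is regular, and Theorem \ref{thm-main} applies to the pair $(g,Y)$. In view of its tangent space, the resulting submanifold is a graph over $G$ near the starting point.
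\end{proof}

The representation of Wei and Norman \cite{WN} writes $\phi$ as a product of exponentials of a basis of $\Lie$. For unbounded operators these exponentials need not exist, and Theorem \ref{thm-group} does not require them.

For equations given by differential operators, finite Lie rank always comes from such a group. On $E=C^\infty(\bbt^d)$, consider
\begin{align}\label{SPDE-local}
du=F(x,u,\nabla u,\nabla^2u)\,dt+\sum_{j=1}^rG_j(x,u,\nabla u)\circ dW^j,
\end{align}
where $F$ and the $G_j$ are smooth, and the derivative of $F$ in its last argument is everywhere positive definite.

\begin{theorem}\label{thm-local}
For $n\in\bbn$ the following assertions are equivalent:
\begin{enumerate}
\item[(i)] We have $\dim\Lie\le n$.
\item[(ii)] For a dense set of starting points in $C^\infty(\bbt^d)$, some local solution to (\ref{SPDE-local}) has a realization of dimension at most $n$.
\end{enumerate}
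In this case every local solution, with any starting point, has the form $\phi(g)$ from Theorem \ref{thm-group}.
\end{theorem}

\begin{proof}
The first order operators generate local flows by the method of characteristics. The equation $\partial_tu=F(x,u,\nabla u,\nabla^2u)$ is locally well-posed in $C^{2+\theta}$, $0<\theta<1$; see \cite[Ch. 8]{Lu}. By Schauder's estimates, solutions with smooth data are smooth on the whole interval of existence, and the linearized equation is uniquely solvable in all higher parabolic H\"older spaces. The implicit function theorem in these spaces shows that $V_0$ generates a local semiflow on $E$. The difference of two trajectories solves a linear uniformly parabolic equation with smooth coefficients, so (BU) holds by the theorem of Lions and Malgrange.

By Corollary \ref{cor-criterion} and Theorem \ref{thm-group}, it remains to show that $\sup_u\dim\cald(u)=\dim\Lie$. The elements of $\Lie$ are differential operators, that is, smooth functions on spaces of jets. If $Z_1,\ldots,Z_m\in\Lie$ are linearly independent, then there are jets $p_1,\ldots,p_m$ with $\det(Z_i(p_l))\ne0$. After a small perturbation their base points are distinct, and then one smooth function $u$ has all these jets. The functions $Z_1(u),\ldots,Z_m(u)$ are linearly independent.
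\end{proof}

\section{Two counterexamples}\label{sec-counter}

In this section we show that the conclusion of Theorem \ref{thm-main}(1) cannot be strengthened to that of the classical Frobenius theorem, and that its hypothesis cannot be omitted.

\subsection{Starting points which lie on no invariant submanifold}

On the space $\bbr\times C^\infty(\bbt^2)$, consider
\begin{align*}
d\theta=dW,\qquad du=(\Delta u+\theta^2\partial_1^2u)\,dt.
\end{align*}
The semiflow of $V_0$ multiplies the Fourier coefficients by positive numbers, so (BU) holds. The space $\cald(\theta,u)$ is spanned by $(1,0)$, $(0,\partial_1^2u)$ and $(0,\partial_2^2u)$. Let $u_0$ have the Fourier coefficients $e^{-|k|}$, $k\in\mathbb Z^2$. Then $y_0=(0,u_0)$ is a regular point of rank $3$.

\begin{proposition}\label{prop-corner}
The point $y_0$ lies on no locally invariant submanifold, and on no three-dimensional integral manifold with boundary.
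\end{proposition}

\begin{proof}
Consider a smooth curve $(\theta(s),u(s))$, $s\in[0,\epsilon)$, which starts in $y_0$ and is tangent to $\cald$. For small $s$ we have $u'=c_1\partial_1^2u+c_2\partial_2^2u$ with continuous $c_i$. The Fourier coefficients $\exp(-|k|-\sum_ik_i^2\int_0^sc_i)$ of $u(s)$ are bounded, which forces $c_1(0),c_2(0)\ge0$. So the initial velocities of such curves contain no half-space of $\cald(y_0)$, and this proves the second claim. They do not contain $-V_0(y_0)$ either. By the invariance theorem of \cite[Sec. 4]{BT}, the field $V_0$ is tangent to every locally invariant submanifold. Such a submanifold through $y_0$ would therefore contain an integral curve of $-V_0$, which is impossible.
\end{proof}

\subsection{Failure of the criterion without a backward property}

Two paths of the noise may lead to the same point of the group $G$ without being deformable into each other within this fiber. This phenomenon is known in control theory from the study of monotonic homotopy \cite{CKS}. We construct an SPDE which distinguishes such paths at arbitrarily small times.

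\begin{theorem}\label{thm-counter}
There are a space $E$ as in Section \ref{sec-SPDE}, continuous linear operators $V_0,V_1$ on $E$ which generate a semiflow and a flow, respectively, and a regular point $y_0$ with the following properties. The Lie algebra $\Lie$ is finite dimensional and nilpotent, and the equation $dY=V_0Y\,dt+V_1Y\circ dW$ has a unique global solution for every starting point. However, the solution starting in $y_0$ stays in no finite dimensional submanifold up to a strictly positive stopping time.
\end{theorem}

\begin{proof}
\emph{Step 1: A disconnected fiber.} For $\omega\in L^2(0,1)$ put $J\omega(s):=\int_0^s\omega$, and let
\begin{align*}
\mathscr N:=\{\omega:J\omega(1)=J^2\omega(1)=J^3\omega(1)=0\}.
\end{align*}
The compact form $\|J\omega\|^2$ on $\mathscr N$ has simple eigenvalues $\lambda_1>\lambda_2>\cdots$. To see this, transfer $x=J\omega$ to the interval $[-1,1]$. For an eigenfunction, $x''+\kappa^2x$ is affine, where $\kappa>0$ is determined by the eigenvalue. Moreover $x(\pm1)=0$, and $x$ is orthogonal to the affine functions. The even part of $x$ is a multiple of $\cos\kappa z-\cos\kappa$, and can be nonzero only if $\sin\kappa=\kappa\cos\kappa$. The odd part is a multiple of $\sin\kappa z-z\sin\kappa$, and can be nonzero only if $3(\sin\kappa-\kappa\cos\kappa)=\kappa^2\sin\kappa$. These equations have no common positive root.

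Let $e$ be a first eigenfunction; it extends smoothly to $\bbr$. Approximating $e$ in $L^2$, choose a continuous piecewise linear $\omega^*\in\mathscr N$ with $\omega^*(0)=\omega^*(1)=0$ and
\begin{align}\label{gap}
\|J\omega^*\|^2>\lambda_2\|\omega^*\|^2,\qquad\langle\omega^*,e\rangle>0.
\end{align}
For continuous paths $\omega$ with $\omega(0)=0$ we define
\begin{align*}
\Gamma(\omega):=\big(\omega(1),1,J\omega(1),J^2\omega(1),J^3\omega(1),\|\omega\|^2,\|J\omega\|^2\big)\in\bbr^7.
\end{align*}
Then $\Gamma(\omega^*)=\Gamma(-\omega^*)=:\bar p^*$.

We write points of $\bbr^8$ as $p=(\bar p,c)$ with $\bar p=(\theta,s,x_1,x_2,x_3,a,b)$, and consider
\begin{align*}
u_0=\partial_s+\theta\partial_{x_1}+x_1\partial_{x_2}+x_2\partial_{x_3}+\theta^2\partial_a+x_1^2\partial_b+\theta e(s)\partial_c,\qquad u_1=\partial_\theta.
\end{align*}
Regard $u_0$ as a control system for the seven coordinates other than $\theta$, with square integrable control $\theta(\cdot)$. Let $\Omega'$ be the set of points reachable from the open $\epsilon$-ball around $0$, and let $\Omega:=\bbr\times\Omega'$. This set is open, and invariant under the flow of $u_1$ and the forward flow of $u_0$.

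For small $\epsilon$, the set $\Omega$ contains no point with $c=0$ and $|\bar p-\bar p^*|<\epsilon$. Otherwise, letting $\epsilon\to0$, we obtain controls which are bounded in $L^2$ and whose durations tend to $1$. A weak limit $\omega$ satisfies $\omega\in\mathscr N$, $\langle\omega,e\rangle=0$, $\|\omega\|\le\|\omega^*\|$ and $\|J\omega\|=\|J\omega^*\|$, contradicting (\ref{gap}). Fix such an $\epsilon$, and a smooth function $\chi$ with compact support in $\{|\bar p-\bar p^*|<\epsilon\}$ which equals $1$ near $\bar p^*$. Then
\begin{align*}
f(p):=\chi(\bar p)\sgn c\quad\text{belongs to}\quad\mathscr F:=\{h\in C^\infty(\Omega):\partial_ch=0\}.
\end{align*}

\emph{Step 2: The equation.} Let $E:=\mathscr F^7\times\mathscr F^{\bbn}$, equipped with local Sobolev seminorms. The fields $u_0,u_1$ commute with $\partial_c$. They act on $\mathscr F$ through their projections $\bar u_0,\bar u_1$ to $\bbr^7$. Let $V_0,V_1$ act as $u_0,u_1$ on $\mathscr F^7$, and as $4^ku_0,2^ku_1$ on the $k$-th factor of $\mathscr F^\bbn$. Composition with the flows of $u_0$ and $u_1$ gives the semiflow and the flow. We set $y_0:=(\bar p,f,f,\ldots)$, where $\bar p\in\mathscr F^7$ stands for the coordinate functions.

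If the coordinates of $\bar p$ are given the weights $1,2,3,5,7,4,8$, then $\bar u_0,\bar u_1$ are homogeneous of degrees $-2,-1$. So they generate a finite dimensional graded nilpotent Lie algebra, on which the rescalings above act as automorphisms. Hence $\Lie$ is isomorphic to this algebra. The component of $Z(y_0)$ in $\mathscr F^7$ determines $Z\in\Lie$. Thus the Lie rank at $y_0$ is maximal, and $y_0$ is regular.

The substitution $\theta\mapsto\theta-W_t$ turns $dh=u_0h\,dt+u_1h\circ dW$ into a pathwise transport equation whose characteristics stay in $\Omega$. Its unique solution is $h_t=h_0\circ g_t$. Here $g_t(p)$ is reached from $p$ in time $t$ by the control $\rho\mapsto\theta+W_t-W_{t-\rho}$, and has first coordinate $\theta+W_t$. The $k$-th component of our solution is therefore $Y_t^k=f\circ g^k_{4^kt}$, where $g^k$ is built from the Wiener process $W^k_t=2^kW_{4^{-k}t}$. Expanding the squares in the equations for $a$ and $b$ and integrating by parts, we see that $\bar g_t(p)$ is a polynomial in $\bar p$ and $\bar g_t(0)$. The points $\bar g^k_{4^kt}(0)$ are dilations of $\bar g_t(0)$. At time $t=4^{-k}$, in terms of the Wiener process $\omega(\rho)=W_1^k-W^k_{1-\rho}$, we have
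\begin{align}\label{sign}
\bar g_1^k(0)=\Gamma(\omega),\qquad Y_t^k(0)=\chi(\Gamma(\omega))\sgn\langle\omega,e\rangle.
\end{align}

\emph{Step 3: The contradiction.} Suppose that $Y$ stays in a submanifold $\calm$ up to a strictly positive stopping time. Some continuous linear map $\pi:E\to\bbr^{\dim\calm}$ is injective on a neighborhood of $y_0$ in $\calm$. It depends only on the restrictions of finitely many components to a compact set $Q\subset\Omega$. With probability tending to one as $t\to0$, the corresponding finitely many maps $g^k_{4^kt}$ move each point of $Q$ by less than $\operatorname{dist}(Q,\partial\Omega)$. On any ball contained in $\Omega$, the function $f$ depends on $\bar p$ alone. Hence, on a set of paths whose probability tends to one, $\pi Y_t$ and therefore $Y_t$ are determined by $\bar g_t(0)$.

Let $O_\pm$ be neighborhoods of $\pm\omega^*$ in Wiener space on which $\chi(\Gamma(\omega))\sgn\langle\omega,e\rangle=\pm1$. Let $\nu_\pm$ be the images under $\Gamma$ of Wiener measure restricted to $O_\pm$. By (\ref{sign}) there are Borel sets $S_k$, with Wiener measure tending to one, such that the analytic sets $\Gamma(S_k\cap O_+)$ and $\Gamma(S_k\cap O_-)$ are disjoint. The measures $\nu_\pm$ do not depend on $k$. So they are mutually singular.

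On the other hand, $D\Gamma(\pm\omega^*)$ has rank six. Indeed, the Dirac measure at $1$, the functions $1,s,s^2$, and the functions $\omega^*$ and $J^*J\omega^*$ are linearly independent, because $\omega^*$ has a kink, at which $J^*J\omega^*$ is $C^2$ but not $C^3$. Choose a six-dimensional space $\mathscr H$ of smooth paths on which $D\Gamma(\omega^*)$ is injective. For $\omega$ near $\omega^*$, the map $\eta\mapsto\Gamma(\omega+\eta)$ is a diffeomorphism from a small ball in $\mathscr H$ onto a set containing a fixed neighborhood $N^*$ of $\bar p^*$ in the hyperplane $\{s=1\}$. Let $N\subset N^*$ be a Borel set with $\nu_+(N)=0$. By the Cameron--Martin theorem and Fubini's theorem, there is such an $\omega$ with $\Gamma(\omega+\eta)\notin N$ for almost all $\eta$ in the ball. So $N$ is a Lebesgue null set of the hyperplane. The same holds for $\nu_-$. Thus Lebesgue measure near $\bar p^*$ is absolutely continuous with respect to both $\nu_+$ and $\nu_-$, which is a contradiction.
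\end{proof}

\begin{remark}
The noise operator in this example is unbounded. We do not know whether Theorem \ref{thm-semi} holds for every generator $B$. Note also that the example concerns realizations on submanifolds, as defined in Section \ref{sec-SPDE}; it does not exclude representations $Y=\phi(X)$ in which $\phi$ fails to be an immersion.
\end{remark}

\begin{appendix}

\section{Hypoelliptic diffusions}\label{app}

This appendix contains the facts about the finite dimensional SDE (\ref{SDE}) which were used in Section \ref{sec-main}. The first lemma is a standard consequence of H\"ormander's theorem \cite{Ho}.

\begin{lemma}\label{lemma-occupation}
Suppose that the Lie algebra generated by $v_0,\ldots,v_r$ spans $\bbr^n$ at each point of an open set $O$. Then, before leaving $O$, a solution to (\ref{SDE}) almost surely spends no time in a given Lebesgue null set.
\end{lemma}

\begin{proof}
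We may assume that $X_0=x_0\in O$. Let $\mu$ be the expected occupation measure before the exit, discounted by $e^{-t}$, and let $\mathscr G=v_0+\frac12\sum_{j\geq1}v_j^2$. Then $\int(f-\mathscr Gf)\,d\mu=f(x_0)$ for $f\in C_c^\infty(O)$. By hypoellipticity, $\mu$ has a smooth density off $x_0$. To exclude an atom, test with $f=\epsilon^k\chi((\cdot-x_0)/\epsilon)$, where $\chi\in C_c^\infty(\bbr^n)$. If $v_j(x_0)\ne0$ for some $j\ge1$, take $k=2$ and $\chi(x)=|x|^2$ near $0$. Otherwise $v_0(x_0)\ne0$, and we take $k=1$ and $\chi(x)=\langle v_0(x_0),x\rangle$ near $0$. In both cases, $f-\mathscr Gf$ converges boundedly to a nonzero multiple of the indicator of $\{x_0\}$ as $\epsilon\to0$, while $f(x_0)=0$.
\end{proof}

Next we recall the Taylor expansion in terms of iterated integrals. Give the letter $0$ weight $2$ and the letters $1,\ldots,r$ weight $1$. The weight of a word or of an iterated bracket is the sum of the weights of its letters. Fix $m\ge2$, and consider the free associative algebra on $e_0,\ldots,e_r$ modulo the monomials of weight greater than $m$. Let $\nil$ be the Lie algebra generated by the $e_j$, and let $\dil_\delta$ multiply elements of weight $k$ by $\delta^k$. We give $\nil$ a Euclidean norm for which elements of different weights are orthogonal.

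Let $\mathsf g$ solve $d\mathsf g=\mathsf ge_0\,dt+\sum_{j\geq1}\mathsf ge_j\circ dW^j$ with $\mathsf g_0=1$, and let $S$ be an independent random variable, uniform on $(0,1)$. By Brownian scaling, the law $\nu$ of $\xi_\delta:=\dil_\delta^{-1}\log\mathsf g_{\delta^2S}\in\nil$ does not depend on $\delta$. It is absolutely continuous by Lemma \ref{lemma-occupation}.

Given vector fields $V_j$, a point $y_0$ and a smooth $\bbr^n$-valued map $f$, let $\Lambda$ be the linear map with $\Lambda(e_{j_1}\cdots e_{j_k})=(V_{j_1}\cdots V_{j_k}f)(y_0)$ for monomials of weight at most $m$. Put $h:=\Lambda\circ\exp:\nil\to\bbr^n$. Then $Dh(0)$ maps a bracket of the $e_j$ of weight at most $m$ to $(Zf)(y_0)$, where $Z$ is the same bracket of the $V_j$. For a local solution $Y$ starting in $y_0$, the stochastic Taylor formula (see \cite[Ch. 5]{KP}) gives
\begin{align}\label{Taylor-stoch}
\delta^{-m}\big(f(Y_{\delta^2S})-h(\dil_\delta\xi_\delta)\big)\to0\quad\text{in probability as $\delta\to0$.}
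\end{align}
This holds in $E$ as well as in $\bbr^n$, because its proof only applies Lemma \ref{lemma-Ito} to finitely many functions $V_{j_1}\cdots V_{j_k}f$, and these are bounded near $y_0$.

For a word $w=(j_1,\ldots,j_N)$ and $u\in\bbr_+^N$, put $\xi^w(u):=\log(e^{u_1e_{j_1}}\cdots e^{u_Ne_{j_N}})$. Let $\dil_\delta u$ be obtained by multiplying $u_i$ by $\delta^2$ if $j_i=0$, and by $\delta$ otherwise. The ordinary Taylor formula gives, locally uniformly in $u$,
\begin{align}\label{Taylor-det}
f(\Phi^w_{\dil_\delta u}(y_0))=h(\dil_\delta\xi^w(u))+o(\delta^m).
\end{align}

\begin{proposition}\label{prop-interior}
For each $r$ and $m\geq2$ there is a word $w$, of length $N$, with the following property. Let $v_0,\ldots,v_r$ be compactly supported smooth vector fields on $\bbr^n$ with flows $\varphi^j$. Suppose that their brackets of weight at most $m$ span $\bbr^n$ on a compact set $K_0$. For $\epsilon>0$ put
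\begin{align*}
K:=\{\varphi^w_u(x):x\in K_0,\ u\in[0,\epsilon]^N\}.
\end{align*}
If $X$ solves (\ref{SDE}), with any initial distribution, and $\sigma$ is its exit time from $K_0$, then almost surely $X_t\in\inn K$ for all $t\in(0,\sigma)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma-Krener}, applied to the group $\exp\nil$, there are a word $w'$ and $u^*\in(0,\infty)^N$ with $\sum_iu_i^*<1$ such that $\xi^{w'}$ is a submersion at $u^*$. Let $w$ be the reverse of $w'$. Let $\widehat X$ be the diffusion with the vector fields $-v_j$, and let $\widehat\varphi_u$ be the composition of their flows along $w'$. Then $\widehat\varphi_u^{-1}$ is the map $\varphi^w$ with the times listed in reverse order.

\emph{Step 1: Started at $x\in K_0\setminus\inn K$, the process $\widehat X$ leaves $K_0$ immediately.} Put $R:=\{\widehat\varphi_u(x):u\in(0,\epsilon)^N\}$. Suppose that $x'=\widehat\varphi_u(x)\in K_0$ for a regular point $u$ of the map $u\mapsto\widehat\varphi_u(x)$. Then $u'\mapsto\widehat\varphi_{u'}^{-1}(x')$ is a submersion at $u$ with values in $K$, and so $x\in\inn K$, contrary to our assumption. By Sard's theorem, $R\cap K_0$ is therefore a null set. In view of Lemma \ref{lemma-occupation} and Blumenthal's zero-one law, it suffices to prove
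\begin{align}\label{hit}
\liminf_{\delta\to0}\bbp(\widehat X_{\delta^2S}\in R)>0.
\end{align}

Define $h$ by the fields $-v_j$, the point $x$ and $f=\Id$. It is a submersion at $0$. So for small $\zeta\in\nil$ and $z\in\bbr^n$ there is $\rho(\zeta,z)\in\nil$, depending continuously on $(\zeta,z)$, with $h(\zeta+\rho)=h(\zeta)+z$ and $|\rho|\le C|z|$. Let $u(\cdot)$ be a smooth right inverse of $\xi^{w'}$, with values in $(0,\infty)^N$, on a closed ball of radius $2\eta$ around $\xi^*:=\xi^{w'}(u^*)$. For $|\xi-\xi^*|\le\eta$ and $|z|\le\eta\delta^m/C$, the point $\xi':=\xi+\dil_\delta^{-1}\rho(\dil_\delta\xi,z)$ belongs to this ball. By (\ref{Taylor-det}),
\begin{align*}
\widehat\varphi_{\dil_\delta u(\xi')}(x)=h(\dil_\delta\xi)+z+o(\delta^m)
\end{align*}
uniformly in $\xi$ and $z$. By Brouwer's fixed point theorem, for small $\delta$ the set $R$ contains the ball of radius $\eta\delta^m/(2C)$ around $h(\dil_\delta\xi)$. Hence, by (\ref{Taylor-stoch}), the lower limit in (\ref{hit}) is at least $\nu(|\xi-\xi^*|<\eta)$. This is positive by the support theorem \cite{SV}: the total time of the letter $0$ in $u^*$ lies in $(0,1)$, and the other letters are approximated by short and large controls.

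\emph{Step 2: Time reversal.} Fix a rational $T>0$ and an independent exponential time $S'$. By Lemma \ref{lemma-occupation}, on $\{S'<\sigma\}$ the law of $(X_{S'},W_{S'+\cdot}-W_{S'})$ is absolutely continuous with respect to the product of Lebesgue measure and Wiener measure. Equation (\ref{SDE}) generates a flow of diffeomorphisms, whose inverse solves the equation with the fields $-v_j$ driven by the reversed noise; see \cite[Ch. 4]{Ku}. Therefore the pair consisting of $X_{S'+T}$ and $(W_{S'+T}-W_{S'+T-t})_{t\le T}$ has an absolutely continuous law as well, and $(X_{S'+T-t})_{t\le T}$ is the path of $\widehat X$ with these data.

The set $K_0\setminus\inn K$ is closed. By Step 1 and the strong Markov property, for any starting point, almost no path of $\widehat X$ visits this set before time $T$ and remains in $K_0$ on $[0,T]$. Consequently, on $\{S'+T<\sigma\}$ we almost surely have $X_t\in\inn K$ for all $t\in(S',S'+T]$. By Fubini's theorem, almost surely this holds for all rational $T$ and almost all values of $S'$. These intervals cover $(0,\sigma)$.
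\end{proof}

\end{appendix}

\begin{thebibliography}{99}

\bibitem{AJT} Abi Jaber, E., Tappe, S. (2026): Stochastic invariance in infinite dimension beyond Lipschitz coefficients. arXiv:2602.18902.

\bibitem{BER} Baouendi, M.~S., Ebenfelt, P., Rothschild, L.~P. (2003): Dynamics of the Segre varieties of a real submanifold in complex space. \emph{J. Algebraic Geom.} 12, 81--106.

\bibitem{BT} Bhaskaran, R., Tappe, S. (2021): Invariant manifolds for stochastic partial differential equations in continuously embedded Hilbert spaces. arXiv:2111.11735.

\bibitem{BS} Bj\"ork, T., Svensson, L. (2001): On the existence of finite-dimensional realizations for nonlinear forward rate models. \emph{Math. Finance} 11, 205--243.

\bibitem{Br} Brockett, R.~W. (1981): Nonlinear systems and nonlinear estimation theory. In: \emph{Stochastic Systems: The Mathematics of Filtering and Identification and Applications}, Reidel, 441--477.

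\bibitem{CKS} Colonius, F., Kizil, E., San Martin, L.~A.~B. (2005): Covering space for monotonic homotopy of trajectories of control systems. \emph{J. Differential Equations} 216, 324--353.

\bibitem{DPZ} Da Prato, G., Zabczyk, J. (2014): \emph{Stochastic Equations in Infinite Dimensions}. Second edition, Cambridge University Press.

\bibitem{DV} De Vecchi, F.~C. (2017): Finite dimensional solutions to SPDEs and the geometry of infinite jet bundles. arXiv:1712.08490.

\bibitem{Ey} Eyni, J.~M. (2014): The Frobenius theorem for Banach distributions on infinite-dimensional manifolds and applications in infinite-dimensional Lie theory. arXiv:1407.3166.

\bibitem{Fi} Filipovi\'c, D. (2000): Invariant manifolds for weak solutions to stochastic equations. \emph{Probab. Theory Related Fields} 118, 323--341.

\bibitem{FT1} Filipovi\'c, D., Teichmann, J. (2003): Existence of invariant manifolds for stochastic equations in infinite dimension. \emph{J. Funct. Anal.} 197, 398--432.

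\bibitem{FT2} Filipovi\'c, D., Teichmann, J. (2002): On finite-dimensional term structure models. arXiv:math/0201204.

\bibitem{Gl} Gl\"ockner, H. (2006): Implicit functions from topological vector spaces to Banach spaces. \emph{Israel J. Math.} 155, 205--252.

\bibitem{Ha} Hamilton, R.~S. (1982): The inverse function theorem of Nash and Moser. \emph{Bull. Amer. Math. Soc.} 7, 65--222.

\bibitem{He} Hermann, R. (1962): The differential geometry of foliations, II. \emph{J. Math. Mech.} 11, 303--315.

\bibitem{Ho} H\"ormander, L. (1967): Hypoelliptic second order differential equations. \emph{Acta Math.} 119, 147--171.

\bibitem{Ja} Jakob, J. (2023): Der Whitneysche Fortsetzungssatz f\"ur vektorwertige Funktionen. arXiv:2307.03473.

\bibitem{KP} Kloeden, P.~E., Platen, E. (1992): \emph{Numerical Solution of Stochastic Differential Equations}. Springer.

\bibitem{Kr} Krener, A.~J. (1974): A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. \emph{SIAM J. Control} 12, 43--52.

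\bibitem{Ku} Kunita, H. (1990): \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press.

\bibitem{LM} Lions, J.-L., Malgrange, B. (1960): Sur l'unicit\'e r\'etrograde dans les probl\`emes mixtes paraboliques. \emph{Math. Scand.} 8, 277--286.

\bibitem{Lu} Lunardi, A. (1995): \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser.

\bibitem{Pa} Pazy, A. (1983): \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer.

\bibitem{Se} Seeley, R.~T. (1964): Extension of $C^\infty$ functions defined in a half space. \emph{Proc. Amer. Math. Soc.} 15, 625--626.

\bibitem{SV} Stroock, D.~W., Varadhan, S.~R.~S. (1972): On the support of diffusion processes with applications to the strong maximum principle. In: \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. III, 333--359.

\bibitem{Ta} Tappe, S. (2010): An alternative approach on the existence of affine realizations for HJM term structure models. \emph{Proc. R. Soc. A} 466, 3033--3060.

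\bibitem{Te} Teichmann, J. (2001): A Frobenius theorem on convenient manifolds. \emph{Monatsh. Math.} 134, 159--167.

\bibitem{WN} Wei, J., Norman, E. (1964): On global representations of the solutions of linear differential equations as a product of exponentials. \emph{Proc. Amer. Math. Soc.} 15, 327--334.

\bibitem{W1} Whitney, H. (1934): Analytic extensions of differentiable functions defined in closed sets. \emph{Trans. Amer. Math. Soc.} 36, 63--89.

\bibitem{W2} Whitney, H. (1934): Functions differentiable on the boundaries of regions. \emph{Ann. of Math.} 35, 482--485.

\end{thebibliography}

\end{document}
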